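\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb,mathrsfs,stmaryrd,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\PMod}{\text{-}\mathrm{PMod}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\HSP}{\mathbf{HSP}}
\newcommand{\RSP}{\mathbf{RSP}}
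\newcommand{\SP}{\mathbf{SP}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Colim}{\operatorname*{Colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\intp}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\imp}[2]{[(#1)$\implies$(#2)]}
\renewcommand{\phi}{\varphi}

\title{Exact criteria for filtered colimit elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkhoff's variety theorem relative to a locally presentable category $\A$ involves closure under filtered colimits. Kawase showed that this requirement can be dropped, once retracts are replaced by local retracts, if $\A$ satisfies the ascending chain condition. We determine exactly when it can be dropped. In the finitary case, this happens if and only if the finitely presentable objects of $\A$ satisfy the ascending chain condition. We prove the corresponding result for every regular cardinal, and we give a necessary and sufficient condition for each individual theory morphism. We also characterize the categories over which filtered colimits can be eliminated without passing to local retracts.
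\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Birkhoff's theorem \cite{Bir35}, a class of single-sorted algebras is equational precisely when it is closed under products, subalgebras and quotients. With infinitely many sorts, closure under filtered colimits has to be added \cite{ARV12}. Kawase \cite{Kaw23a} extended the theorem to an arbitrary morphism $\rho\colon\bS\to\bT$ of partial Horn theories, with forgetful functor $U^\rho$. In his version, the classes definable by $\rho$-relative judgments are those closed under products, closed subobjects, $U^\rho$-retracts and filtered colimits.

In \cite{Kaw23b}, Kawase asked when the last requirement is redundant. Write $\A$ for the category of $\bS$-models. His main theorem says that the requirement can be removed, provided that retracts are replaced by \emph{local retracts} and that $\A$ satisfies the \emph{ascending chain condition} (ACC): in every chain $X_0\to X_1\to\cdots$, all terms map to one of them \cite[Theorem 5.4]{Kaw23b}. This covers finitely many sorts \cite{ARV12} and ordered algebras \cite{Blo76}. He later extended it to infinitary theories \cite[Theorem 5.10]{Kaw24}, which is the most general earlier result known to us. In the other direction, he showed that elimination forces ACC for the finitely presentable objects if the morphism $0\to1$ of $\A$ is a strong monomorphism \cite[Theorem 5.16]{Kaw23b}. Whether ACC for the finitely presentable objects is sufficient was left open \cite[Remark 5.17]{Kaw23b}.

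We close the gap from both sides, in every arity $\lambda$. The condition $\lambda$-ACC below is ACC for chains of length $\lambda$; it is ACC itself when $\lambda=\aleph_0$.

\begin{theorem}[Filtered colimit elimination]\label{thm:intro1}
Let $\lambda$ be an infinite regular cardinal, let $\bS$ be a $\lambda$-ary partial Horn theory, and let $\A:=\bS\PMod$. The following are equivalent:
\begin{enumerate}
\item For every $\rho\colon\bS\to\bT$, the replete full subcategories of $\bT\PMod$ definable by $\rho$-relative judgments are exactly those closed under products, closed subobjects and $U^\rho$-local retracts.
\item The full subcategory of $\lambda$-presentable objects of $\A$ satisfies $\lambda$-ACC.
\end{enumerate}
\end{theorem}

Condition (ii) is strictly weaker than ACC for $\A$, already in the finitary case. For instance, commutative $\mathbb C$-algebras satisfy it by the Nullstellensatz, but they do not satisfy ACC. Theorem \ref{thm:intro1} is a special case of a criterion for a single morphism $\rho$ (Theorem \ref{thm:single}). That criterion also settles the case in which $\rho$ ranges only over relative algebraic theories, where the answer is slightly different (Theorem \ref{thm:alg}).

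Theorem \ref{thm:intro1} still pays for the elimination by strengthening another closure property, and this cannot be avoided in general \cite[Remark 5.8]{Kaw23b}. Our second result says exactly when it can.

\begin{theorem}[Strict elimination]\label{thm:intro2}
In the same setting, the following are equivalent:
\begin{enumerate}
\item For every $\rho\colon\bS\to\bT$, the replete full subcategories of $\bT\PMod$ definable by $\rho$-relative judgments are exactly those closed under products, closed subobjects and $U^\rho$-retracts.
\item Every tuple of fewer than $\lambda$ elements of an $\bS$-model is fixed by an endomorphism that factors through a $\lambda$-presentable model.
\end{enumerate}
If $\lambda\le\aleph_1$, they are also equivalent to:
\begin{enumerate}[resume]
\item For every $\lambda$-presentable $\Gamma$, the $\lambda$-presentable objects under $\Gamma$ satisfy $\lambda$-ACC.
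\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section \ref{sec:prelim} fixes the setting. Section \ref{sec:guard} describes the classes closed under products, closed subobjects and local retracts, with no chain condition. That description follows the general pattern of Banaschewski and Herrlich \cite{BH76}, and we prove the explicit form we need. Section \ref{sec:acc} introduces the chain conditions, and Section \ref{sec:elim} proves Theorem \ref{thm:intro1} and its refinements.

Section \ref{sec:strict} proves Theorem \ref{thm:intro2}. The ideas there come from module theory: condition (ii) is the strict Mittag-Leffler condition of Raynaud and Gruson \cite{RG71}, and for modules it amounts to pure semisimplicity \cite{AF89}. We also show that (iii) is too weak when $\lambda$ is inaccessible and not measurable. Section \ref{sec:examples} contains examples separating the various conditions.

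In short, the contributions are these:
\begin{itemize}
\item Necessary and sufficient conditions for filtered colimit elimination: for one theory morphism, for all morphisms out of a given theory, and for all algebraic theories relative to it (Theorems \ref{thm:single}, \ref{thm:all} and \ref{thm:alg}).
\item Necessary and sufficient conditions for elimination without local retracts (Theorems \ref{thm:strict} and \ref{thm:strictchain}).
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We fix an infinite regular cardinal $\lambda$. All signatures, formulas and theories are $\lambda$-ary, and a \emph{tuple} always has length less than $\lambda$, possibly zero. The setting of \cite{Kaw23b} is the case $\lambda=\aleph_0$.

\subsection{Partial Horn theories}

An $S$-sorted signature $\Sigma$ consists of function symbols and relation symbols, each taking a tuple of sorted arguments. A \emph{Horn formula} $\vec x.\phi$ is a conjunction of fewer than $\lambda$ atomic formulas $\tau=\tau'$ or $R(\vec\tau)$, in a tuple $\vec x$ of distinct variables. A \emph{partial Horn theory} $\bS$ is a set of sequents $\phi\vdash_{\vec x}\psi$ between Horn formulas.

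In a model, function symbols denote partial maps, and an atomic formula can hold only if its terms are defined. Homomorphisms are total sorted maps that preserve atomic formulas. We write $\bS\PMod$ for the category of models, and $\intp{\vec x.\phi}{X}$ for the set of tuples in $X$ satisfying $\phi$.

A \emph{theory morphism} $\rho\colon(S,\Sigma,\bS)\to(S',\Sigma',\bT)$ translates sorts and symbols in such a way that the axioms of $\bS$ become consequences of $\bT$. We use the following standard facts. See \cite{PV07,Kaw23a} for $\lambda=\aleph_0$ and \cite{Kaw24} in general.
\begin{enumerate}[label=(F\arabic*)]
\item $\bS\PMod$ is locally $\lambda$-presentable. Each functor $\intp{\vec x.\phi}{-}$ is represented by a model $\rep{\vec x.\phi}$. Up to isomorphism, these are exactly the $\lambda$-presentable objects.
\item Products and $\lambda$-filtered colimits are computed on the underlying sorted sets, and each $\intp{\vec x.\phi}{-}$ preserves them.
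\item A theory morphism $\rho$ induces a functor $U^\rho\colon\bT\PMod\to\bS\PMod$ with $(U^\rho B)_s=B_{s^\rho}$ and $\intp{\vec x.\phi}{U^\rho B}=\intp{\vec x^\rho.\phi^\rho}{B}$. It preserves $\lambda$-filtered colimits and has a left adjoint $F^\rho$.
\end{enumerate}
We also use that a colimit of a diagram of size less than $\lambda$ of $\lambda$-presentable objects is $\lambda$-presentable \cite[1.16]{AR94}.

A monomorphism is \emph{closed} if it reflects the relations and the definedness of the operations. It then reflects all Horn formulas. A sorted subset of a model that is closed under the operations, wherever they are defined, is a closed subobject with the induced structure.

\begin{notation}
Throughout, $\A:=\bS\PMod$, and $\A_\lambda$ is its full subcategory of $\lambda$-presentable objects. When $\rho\colon\bS\to\bT$ is given, we put $\B:=\bT\PMod$, $U:=U^\rho$ and $F:=F^\rho$. A tuple in $UB$ is also a tuple in $B$, so Horn formulas over $\Sigma'$ can be evaluated at it. A \emph{class} of models means a replete full subcategory.
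\end{notation}

\subsection{Relative algebraic theories and Birkhoff's theorem}

A \emph{$\rho$-relative judgment} is a sequent $\phi^\rho\vdash_{\vec x^\rho}\psi$, where $\vec x.\phi$ is over $\Sigma$ and $\psi$ is over $\Sigma'$. A class in $\B$ is \emph{definable} if it consists of all $\bT$-models of some set of such judgments.

An \emph{$\bS$-relative algebraic theory} $(\Omega,E)$ adds to $\Sigma$ a set $\Omega$ of function symbols. Each $\omega\in\Omega$ is required to be defined exactly where a given Horn formula over $\Sigma$, its \emph{arity}, holds. The further axioms $E$ are sequents over $\Sigma+\Omega$ with premises over $\Sigma$. We identify $(\Omega,E)$ with the inclusion of $\bS$ into the resulting theory. The empty relative algebraic theory is thus $\id_\bS$.

A morphism $p\colon X\to Y$ in $\A$ is a \emph{local retraction}, or $\lambda$-pure quotient \cite{AR04}, if every morphism from a $\lambda$-presentable object to $Y$ lifts along $p$. By (F1), this means that $\intp{\vec x.\phi}{X}\to\intp{\vec x.\phi}{Y}$ is surjective for every Horn formula. Given $q\colon D\to B$ in $\B$, we call $B$ a \emph{$U$-local retract} of $D$ if $Uq$ is a local retraction, and a \emph{$U$-retract} of $D$ if $Uq$ has a section.

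\begin{definition}
We write $\mathbf P$, $\mathbf S$, $\mathbf H$, $\mathbf R$ for the operators that form products, closed subobjects, $U$-local retracts and $U$-retracts. A class in $\B$ is an \emph{$\HSP$-class} if it is closed under $\mathbf H$, $\mathbf S$ and $\mathbf P$, and an \emph{$\RSP$-class} if it is closed under $\mathbf R$, $\mathbf S$ and $\mathbf P$.
\begin{enumerate}
\item $\rho$ \emph{admits elimination} if every $\HSP$-class is closed under $\lambda$-filtered colimits.
\item $\rho$ \emph{admits strict elimination} if every $\RSP$-class is closed under $\lambda$-filtered colimits.
\end{enumerate}
\end{definition}

Every $\HSP$-class is an $\RSP$-class, so strict elimination implies elimination.

\begin{theorem}[{\cite[Theorem 3.5]{Kaw23a}, \cite[Theorem 3.24]{Kaw24}}]\label{thm:birkhoff}
A class in $\B$ is definable if and only if it is an $\RSP$-class closed under $\lambda$-filtered colimits.
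\end{theorem}

We need this theorem only to restate strict elimination in the form of Theorem \ref{thm:intro2}(i).

\section{Local retracts and guarded judgments}\label{sec:guard}

\begin{definition}
Write $X\preceq Y$ if there is a morphism $X\to Y$. The \emph{shadow} of $X\in\A$ is
\[
\sh(X):=\{\Gamma\in\A_\lambda\mid\Gamma\preceq X\}.
\]
It is \emph{principal} if $\sh(X)=\sh(\Gamma)$ for some $\Gamma\in\A_\lambda$.
\end{definition}

For a sorted set, the shadow records which sorts are inhabited. In general, it records which Horn formulas have a solution.

\begin{definition}
A \emph{guarded judgment} is a pair $(J,\gamma)$ of a collection $J$ of objects of $\A_\lambda$ and a $\rho$-relative judgment $\gamma$. A model $B\in\B$ \emph{satisfies} it if $J\subseteq\sh(UB)$ implies that $\gamma$ is valid in $B$.
\end{definition}

\begin{lemma}\label{lem:sound}
The models of a guarded judgment form an $\HSP$-class. Every definable class is an $\HSP$-class and is closed under $\lambda$-filtered colimits.
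\end{lemma}

\begin{proof}
Let $\gamma$ be $\phi^\rho\vdash_{\vec x^\rho}\psi$, and suppose that $J\subseteq\sh(UB)$.

Let $B$ be a product of models of $(J,\gamma)$, or a closed subobject of one. Since $B$ maps to each of these models, their shadows contain $J$. So $\gamma$ is valid in them, and hence in $B$.

Let $q\colon D\to B$ be such that $Uq$ is a local retraction and $D$ satisfies $(J,\gamma)$. Then $J\subseteq\sh(UD)$, so $\gamma$ is valid in $D$. A tuple in $B$ satisfying $\phi^\rho$ lifts to a tuple in $D$ satisfying $\phi^\rho$. The lift satisfies $\psi$, and so does its image.

The second assertion follows from the case $J=\varnothing$ and from (F2).
\end{proof}

The next lemma is the only construction of models that we need. Let $V$ be an $S$-sorted set, whose elements we use as variables. Let $\Phi$ be a set of Horn formulas over $\Sigma$ with variables in $V$. A \emph{solution} of $\Phi$ in $K\in\B$ is a sorted map $V\to UK$ at which all members of $\Phi$ hold. In formulas over $\Sigma'$, a variable of sort $s$ is read as one of sort $s^\rho$.

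\begin{lemma}\label{lem:sep}
Let $\K\subseteq\B$, and let $b$ be a solution of $\Phi$ in $B\in\B$. Suppose that every Horn formula $\psi$ over $\Sigma'$ with variables in $V$ that is false at $b$ is also false at some solution of $\Phi$ in a member of $\K$. Then there are $D\in\SP(\K)$, a solution $d$ of $\Phi$ in $D$, and a morphism $q\colon D\to B$ with $Uq\circ d=b$.
\end{lemma}

\begin{proof}
For each $\psi$ false at $b$, choose $K_\psi\in\K$ and a solution $k_\psi$ in $K_\psi$ at which $\psi$ is false. Then $d:=(k_\psi)_\psi$ is a solution in $\prod_\psi K_\psi$. Every Horn formula over $\Sigma'$ that holds at $d$ holds at all $k_\psi$, and therefore holds at $b$.

Let $D$ consist of the values $\tau(d)$ of the terms over $\Sigma'$ that are defined at $d$. It is a closed subobject of the product, and $d$ is a solution in $D$. Put $q(\tau(d)):=\tau(b)$. Apply the previous paragraph to the formulas $\tau=\tau'$, $f(\vec\tau)=\tau'$ and $R(\vec\tau)$. This shows that $q$ is well defined and is a homomorphism. Clearly $Uq\circ d=b$.
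\end{proof}

\begin{theorem}\label{thm:hsp}
Let $\K\subseteq\B$ and $B\in\B$, and put $\K_B:=\{K\in\K\mid\sh(UB)\subseteq\sh(UK)\}$. The following are equivalent:
\begin{enumerate}
\item $B\in\HSP(\K)$.
\item $B$ satisfies every guarded judgment that all members of $\K$ satisfy.
\item $B$ satisfies every $\rho$-relative judgment that is valid in all members of $\K_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
\imp{i}{ii} This is Lemma \ref{lem:sound}.

\imp{ii}{iii} Take $\sh(UB)$ as the guard.

\imp{iii}{i} List all pairs of a Horn formula over $\Sigma$ and a tuple in $UB$ satisfying it as $(\vec x_j.\phi_j,\vec b_j)_j$. Rename the variables so that the $\vec x_j$ are pairwise disjoint. Let $V$ be their union, let $\Phi:=\{\phi_j\}_j$, and let $b$ be the solution $\vec x_j\mapsto\vec b_j$.

Suppose that $\psi$ is false at $b$. Its variables lie in $(\vec x_j)_{j\in I}$ for some $I$ with $|I|<\lambda$. In this context, the $\rho$-relative judgment $\bigwedge_{j\in I}\phi_j^\rho\vdash\psi$ fails in $B$. By (iii), it fails at some tuple in some $K\in\K_B$. For $j\notin I$ we have $\rep{\vec x_j.\phi_j}\in\sh(UB)\subseteq\sh(UK)$, so $\phi_j$ holds at some tuple in $UK$. Together, these tuples form a solution of $\Phi$ in $K$ at which $\psi$ is false.

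Lemma \ref{lem:sep} now gives $D\in\SP(\K)$, $d$ and $q\colon D\to B$. The tuple $d(\vec x_j)$ satisfies $\phi_j$ and is mapped to $\vec b_j$. Hence $Uq$ is a local retraction.
\end{proof}

\section{Chain conditions and degenerate models}\label{sec:acc}

\begin{definition}
A \emph{$\lambda$-chain} in a category is a diagram $(X_\xi)_{\xi<\lambda}$ indexed by the ordinal $\lambda$. It \emph{stabilizes} if there is $\eta<\lambda$ such that $X_\xi\preceq X_\eta$ for all $\xi<\lambda$. A category satisfies \emph{$\lambda$-ACC} if all its $\lambda$-chains stabilize.
\end{definition}

In the terminology of \cite{Kaw23b}, a chain stabilizes when its terms are eventually strongly connected, and $\aleph_0$-ACC is ACC. A $\lambda$-chain that does not stabilize contains an $\omega$-chain that does not stabilize. So ACC implies $\lambda$-ACC. Both conditions pass to full subcategories.

Some models lie in every $\HSP$-class, and so they can never obstruct elimination. An exact criterion has to take them into account.

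\begin{definition}
A model $B\in\B$ is \emph{$\rho$-degenerate} if it satisfies all $\rho$-relative judgments. A \emph{witness} in $B$ is a tuple in $UB$ at which some Horn formula over $\Sigma'$ is false. For $\rho=\id_\bS$ we simply say \emph{degenerate}.
\end{definition}

\begin{lemma}\label{lem:deg}\leavevmode
\begin{enumerate}
\item $B$ is $\rho$-nondegenerate if and only if it has a witness. A tuple that is mapped to a witness by a morphism of $\B$ is itself a witness.
\item $X\in\A$ is degenerate if and only if each sort has at most one element, all operations are total, and all relations are full. In other words, $X\to1$ is a closed monomorphism.
\item If $\rho$ is a relative algebraic theory and $B$ is $\rho$-nondegenerate, then $UB$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A tuple violating a judgment is a witness, and a witness violates a judgment with premise $\top$. The second assertion holds because homomorphisms preserve Horn formulas.

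(ii) The listed conditions are instances of degeneracy. Conversely, they imply that every term is everywhere defined and that every atomic formula holds everywhere.

(iii) If $UB$ is degenerate, then every arity holds everywhere, so the added operations are total. No sorts or relation symbols are added. By (ii), applied to $\bT$, the model $B$ has no witness.
\end{proof}

\section{Filtered colimit elimination}\label{sec:elim}

We first treat a single theory morphism.

\begin{theorem}\label{thm:single}
For a theory morphism $\rho\colon\bS\to\bT$, the following are equivalent:
\begin{enumerate}
\item The $\HSP$-classes in $\B$ are exactly the definable classes.
\item $\rho$ admits elimination.
\item Whenever $(\Gamma_\xi)$ is a $\lambda$-chain in $\A_\lambda$ such that $F(\Colim_\xi\Gamma_\xi)$ is $\rho$-nondegenerate, the chain $(F\Gamma_\xi)$ stabilizes in $\B$.
\item For every $\rho$-nondegenerate $B\in\B$, there is $\Gamma\in\sh(UB)$ with $\sh(UB)\subseteq\sh(UF\Gamma)$.
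\end{enumerate}
\end{theorem}

\begin{proof}
\imp{i}{ii} This follows from Lemma \ref{lem:sound}.

\imp{ii}{iii} Put $X:=\Colim_\xi\Gamma_\xi$, and let $\gamma$ be a $\rho$-relative judgment that fails in $FX$. Let $J:=\{\Gamma_\xi\mid\xi<\lambda\}$, and let $\E$ be the class of models of $(J,\gamma)$. It is an $\HSP$-class by Lemma \ref{lem:sound}.

Since $\Gamma_\xi\preceq X\preceq UFX$ for all $\xi$, we have $FX\notin\E$. As $FX$ is the $\lambda$-filtered colimit of the $F\Gamma_\xi$, (ii) gives $\eta$ with $F\Gamma_\eta\notin\E$. In particular $J\subseteq\sh(UF\Gamma_\eta)$. By adjunction, $F\Gamma_\xi\preceq F\Gamma_\eta$ for all $\xi$.

\imp{iii}{iv} Suppose that (iv) fails for $B$. We build a $\lambda$-chain $(\Gamma_\xi)$ in $\A_\lambda$ together with a cocone to $UB$. Start with the morphism $\Gamma_0:=\rep{\vec x.\top}\to UB$ that picks out a witness. Given $\Gamma_\xi\to UB$, there is $\Delta_\xi\in\sh(UB)$ with $\Delta_\xi\not\preceq UF\Gamma_\xi$. Put $\Gamma_{\xi+1}:=\Gamma_\xi+\Delta_\xi$ and extend the cocone by a morphism $\Delta_\xi\to UB$. At limit ordinals, take colimits.

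By adjunction, $F\Gamma_{\xi+1}\not\preceq F\Gamma_\xi$ for every $\xi$, so $(F\Gamma_\xi)$ does not stabilize. On the other hand, the induced morphism $F(\Colim_\xi\Gamma_\xi)\to B$ sends the image of $\vec x$ to the witness. Its domain is therefore $\rho$-nondegenerate by Lemma \ref{lem:deg}(i). This contradicts (iii).

\imp{iv}{i} Definable classes are $\HSP$-classes by Lemma \ref{lem:sound}. Conversely, let $\E$ be an $\HSP$-class, and let $B$ satisfy all $\rho$-relative judgments valid in $\E$. We must show that $B\in\E$. By Theorem \ref{thm:hsp}, it is enough to show that $B$ satisfies every judgment $\phi^\rho\vdash_{\vec x^\rho}\psi$ that is valid in $\E_B$.

This is trivial if $B$ is $\rho$-degenerate. Otherwise, take $\Gamma=\rep{\vec y.\theta}$ as in (iv), with $\vec y$ disjoint from $\vec x$. Suppose that $K\in\E$ contains a tuple satisfying $\theta^\rho$. Then $\Gamma\preceq UK$, so $F\Gamma\preceq K$, and
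\[
\sh(UB)\subseteq\sh(UF\Gamma)\subseteq\sh(UK).
\]
Thus $K\in\E_B$. It follows that the $\rho$-relative judgment
\[
\phi^\rho\wedge\theta^\rho\vdash_{\vec x^\rho,\vec y^\rho}\psi
\]
is valid in all of $\E$, and hence in $B$. Since $\Gamma\preceq UB$, some tuple in $B$ satisfies $\theta^\rho$. Therefore $\phi^\rho\vdash_{\vec x^\rho}\psi$ is valid in $B$.
\end{proof}

Let $\bS_P$ be the theory obtained from $\bS$ by adding a nullary relation symbol $P$ and no axioms. The next theorem, together with Theorem \ref{thm:single}, proves Theorem \ref{thm:intro1}.

\begin{theorem}\label{thm:all}
The following are equivalent:
\begin{enumerate}
\item Every theory morphism out of $\bS$ admits elimination.
\item The inclusion $\bS\to\bS_P$ admits elimination.
\item $\A_\lambda$ satisfies $\lambda$-ACC.
\item Every $\bS$-model has a principal shadow.
\end{enumerate}
\end{theorem}

\begin{proof}
\imp{i}{ii} This is a special case.

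[(ii)$\iff$(iii)$\iff$(iv)] For the inclusion $\rho\colon\bS\to\bS_P$, the model $FX$ is $X$ with $P$ false. So $F$ is fully faithful, $UF=\id$, and every $FX$ is $\rho$-nondegenerate. Conditions (iii) and (iv) of Theorem \ref{thm:single} thus become the present conditions (iii) and (iv).

\imp{iii}{i} Functors preserve stabilizing chains. Hence condition (iii) of Theorem \ref{thm:single} holds for every $\rho$.
\end{proof}

\begin{remark}
Since ACC for $\A$ implies $\lambda$-ACC for $\A_\lambda$, Theorem \ref{thm:all} contains the elimination theorems of \cite{Kaw23b,Kaw24}. It removes the hypothesis on $0\to1$ from \cite[Theorem 5.16]{Kaw23b}. It also answers the question in \cite[Remark 5.17]{Kaw23b}: there is no theory that satisfies ACC for finitely presentable objects and fails to admit elimination.
\end{remark}

The extension $\bS_P$ is not a relative algebraic theory. For those, degenerate models cannot be ignored, as Example \ref{eg:tower} will show.

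\begin{theorem}\label{thm:alg}
The following are equivalent:
\begin{enumerate}
\item Every $\bS$-relative algebraic theory admits elimination.
\item $\id_\bS$ admits elimination.
\item Every $\lambda$-chain in $\A_\lambda$ whose colimit in $\A$ is nondegenerate stabilizes.
\item Every nondegenerate $\bS$-model has a principal shadow.
\end{enumerate}
\end{theorem}

\begin{proof}
\imp{i}{ii} Take the empty relative algebraic theory.

[(ii)$\iff$(iii)$\iff$(iv)] This is Theorem \ref{thm:single} for $\rho=\id_\bS$.

\imp{iv}{i} Let $B$ be a $\rho$-nondegenerate algebra. By Lemma \ref{lem:deg}(iii) and (iv), we have $\sh(UB)=\sh(\Gamma)$ for some $\Gamma\in\A_\lambda$. Then $\Gamma\in\sh(UB)$ and $\sh(UB)\subseteq\sh(UF\Gamma)$. So Theorem \ref{thm:single} applies.
\end{proof}

Theorem \ref{thm:single} also tells us for which many-sorted theories Birkhoff's theorem holds in its original form.

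\begin{corollary}
Consider a finitary $S$-sorted equational theory. For $S_0\subseteq S$, let $\overline{S_0}$ be the set of sorts of terms whose variables all have sorts in $S_0$. The following are equivalent:
\begin{enumerate}
\item Every class of algebras closed under products, subalgebras and surjective images is definable by equations in finite contexts.
\item For every algebra with two distinct elements of the same sort, the set of inhabited sorts is $\overline{S_0}$ for some finite $S_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\lambda=\aleph_0$ and $\A=\Set^S$. Local retractions are the sortwise surjections, and every relative judgment is equivalent to a finite set of equations. An algebra is $\rho$-nondegenerate exactly when some sort has two elements. If $S_0$ is the set of inhabited sorts of $\Gamma$, then $\overline{S_0}$ is that of $UF\Gamma$. So (ii) is condition (iv) of Theorem \ref{thm:single}.
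\end{proof}

\section{Elimination without local retracts}\label{sec:strict}

\subsection{Strictly Mittag-Leffler models}

\begin{definition}
A model $X\in\A$ is \emph{strictly Mittag-Leffler} if, for every tuple $\vec a$ in $X$, there are $N\in\A_\lambda$ and morphisms $u\colon X\to N$ and $v\colon N\to X$ with $vu(\vec a)=\vec a$.
\end{definition}

For modules and $\lambda=\aleph_0$, this is the notion of \cite{RG71}; see also \cite{Pre21}.

\begin{theorem}\label{thm:strict}\leavevmode
\begin{enumerate}
\item Every theory morphism out of $\bS$ admits strict elimination if and only if every $\bS$-model is strictly Mittag-Leffler.
\item Every $\bS$-relative algebraic theory admits strict elimination if and only if every nondegenerate $\bS$-model is strictly Mittag-Leffler.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} In both cases, the hypothesis implies that $UB$ is strictly Mittag-Leffler whenever $B$ is $\rho$-nondegenerate. For (ii) this uses Lemma \ref{lem:deg}(iii).

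Let $\E$ be an $\RSP$-class, and let $(\kappa_i\colon B_i\to B)_i$ be a $\lambda$-filtered colimit with all $B_i\in\E$. We apply Lemma \ref{lem:sep}. Let $V$ be the underlying sorted set of $UB$, let $b:=\id$, and let $\Phi$ be the set of all atomic formulas over $\Sigma$ that hold at $b$. The solutions of $\Phi$ in $K$ are then the homomorphisms $UB\to UK$.

Suppose that a Horn formula $\psi$ over $\Sigma'$ is false at a tuple $\vec a$ in $UB$. Then $B$ is $\rho$-nondegenerate, so there are $u\colon UB\to N$ and $v\colon N\to UB$ with $N\in\A_\lambda$ and $vu(\vec a)=\vec a$. By (F3), $v=U\kappa_i\circ v'$ for some $i$ and some $v'\colon N\to UB_i$. Since $\kappa_i$ sends $v'u(\vec a)$ to $\vec a$, the formula $\psi$ is false at the solution $v'u$ in $B_i$.

Lemma \ref{lem:sep} gives $D\in\E$ and $q\colon D\to B$ such that $Uq$ has a section. Hence $B\in\E$.

\emph{Necessity.} Let $\vec a$ be a tuple in $X\in\A$. Write $X$ as a $\lambda$-filtered colimit $(\kappa_i\colon N_i\to X)_i$ of objects of $\A_\lambda$.

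Suppose that $\rho$ admits strict elimination, and that this colimit is the image under $U$ of a colimit $\widehat X=\Colim_i\widehat N_i$ in $\B$. Suppose also that a Horn formula $\psi$ over $\Sigma'$ is false at $\vec a$ in $\widehat X$. We claim that
\begin{equation}\label{eq:claim}
\text{there are $i$ and $u\colon X\to N_i$ such that $\psi$ is false at $u(\vec a)$ in $\widehat N_i$.}
\end{equation}
Indeed, let $\E$ consist of those $K\in\B$ in which $\psi$ holds at $g(\vec a)$ for every $g\colon X\to UK$. It is closed under products and closed subobjects. It is closed under $U$-retracts because $g$ can be lifted along a retraction. Taking $g=\id$ shows that $\widehat X\notin\E$. Hence some $\widehat N_i$ is not in $\E$, which is \eqref{eq:claim}.

(i) Let $\bT$ be $\bS$ with a new relation symbol $R$ whose arguments have the sorts of $\vec a$. Given $f\colon Y\to X$, expand $Y$ by
\[
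R(\vec y)\iff f(\vec y)\ne\vec a.
\]
Morphisms over $X$ preserve $R$. By (F2), the expansions of the $\kappa_i$ and of $\id_X$ form a colimit in $\B$. Applying \eqref{eq:claim} to $\psi:=R(\vec x)$ gives $u$ with $\kappa_iu(\vec a)=\vec a$.

(ii) Let $X$ be nondegenerate. Suppose first that some sort $s$ has two distinct elements. After enlarging $\vec a$, we may assume that they are its entries $a_0$ and $a_1$. Consider the relative algebraic theory with no axioms and one operation $\omega$, of sort $s$ and arity $\vec x.\top$, where $\vec x$ has the sorts of $\vec a$. Given $f\colon Y\to X$, make $Y$ an algebra by
\[
\omega(\vec y):=\begin{cases}y_1&\text{if }f(\vec y)=\vec a,\\ y_0&\text{otherwise.}\end{cases}
\]
Morphisms over $X$ preserve $\omega$, so the colimit lifts again. The formula $\omega(\vec x)=x_0$ is false at $\vec a$, and it can be false only at tuples lying over $\vec a$. So \eqref{eq:claim} gives $u$ with $\kappa_iu(\vec a)=\vec a$.

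Suppose instead that every sort of $X$ has at most one element. Apply \eqref{eq:claim} to $\rho=\id_\bS$ and to a witness in $X$. This gives a morphism $u\colon X\to N_i$, and $\kappa_iu=\id_X$ because $X$ has no other endomorphism.
\end{proof}

With Theorem \ref{thm:birkhoff}, this proves the equivalence of (i) and (ii) in Theorem \ref{thm:intro2}.

\subsection{The chain condition for coslices}

A \emph{pp formula} is a formula $\chi(\vec x)=\exists\vec y\,\theta(\vec x,\vec y)$ with $\theta$ a Horn formula over $\Sigma$. Homomorphisms preserve pp formulas, and a conjunction of fewer than $\lambda$ of them is equivalent to a pp formula.

For a tuple $\vec m$ in $M\in\A_\lambda$, let $M[\chi(\vec m)]\in\A_\lambda$ be the pushout of
\[
M\longleftarrow\rep{\vec x.\top}\longrightarrow\rep{\vec x,\vec y.\theta},
\]
where the left morphism picks out $\vec m$. A morphism $f\colon M\to Y$ extends to $M[\chi(\vec m)]$ if and only if $\chi$ holds at $f(\vec m)$. In the proof below, a tuple and its images along a chain are denoted by the same letter.

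\begin{theorem}\label{thm:strictchain}
Let $\lambda$ be $\aleph_0$ or $\aleph_1$. The following are equivalent:
\begin{enumerate}
\item Every $\bS$-model is strictly Mittag-Leffler.
\item For every $\Gamma\in\A_\lambda$, every $\lambda$-chain in $\Gamma/\A$ stabilizes.
\item For every $\Gamma\in\A_\lambda$, every $\lambda$-chain in $\Gamma/\A_\lambda$ stabilizes.
\end{enumerate}
They remain equivalent if (i) is restricted to nondegenerate models, and (ii) and (iii) to chains with nondegenerate colimit.
\end{theorem}

The last step of the proof is the usual argument for atomic compactness \cite{Weg66}. In module theory, it derives pure-injectivity from the descending chain condition on pp-definable subgroups \cite{Pre09}.

\begin{proof}
\imp{i}{ii} Let $\Gamma=\rep{\vec x.\phi}$, and let $(X_\xi)$ be a $\lambda$-chain under $\Gamma$ with colimit $X$. Let $\vec a_\xi$ and $\vec a$ be the images of $\vec x$ in $X_\xi$ and $X$. Choose $u\colon X\to N$ and $v\colon N\to X$ with $N\in\A_\lambda$ and $vu(\vec a)=\vec a$. Then $v$ factors through some $v'\colon N\to X_\eta$. The tuples $v'u(\vec a)$ and $\vec a_\eta$ have the same image in $X$, so they agree once $\eta$ is large enough. For every $\xi$, the composite $X_\xi\to X\to N\to X_\eta$ is then a morphism under $\Gamma$.

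\imp{ii}{iii} This is a special case.

\imp{iii}{i} Let $\vec a$ be a tuple in $X$. In the restricted version, enlarge $\vec a$ so that it is a witness.

\emph{Step 1. There are $N\in\A_\lambda$, $v\colon N\to X$ and a tuple $\vec n$ with $v(\vec n)=\vec a$, such that every pp formula true at $\vec a$ is true at $\vec n$.}

Suppose not. Start with the morphism $M_0:=\rep{\vec x.\top}\to X$ that picks out $\vec a$. Given $M_\xi\to X$ with $\vec x\mapsto\vec a$, choose a pp formula $\chi_\xi$ that is true at $\vec a$ and false at $\vec x$ in $M_\xi$. Extend the morphism to $M_{\xi+1}:=M_\xi[\chi_\xi(\vec x)]$. At limit ordinals, take colimits.

There is no morphism $M_{\xi+1}\to M_\xi$ under $M_0$, so the chain does not stabilize in $M_0/\A_\lambda$. In the restricted version its colimit is nondegenerate, since it maps to $X$ with $\vec x\mapsto\vec a$. This contradicts (iii).

Fix $N$, $v$ and $\vec n$. In the restricted version, $\vec n$ is a witness by Lemma \ref{lem:deg}(i). Call a set of tuples in $N$ \emph{pp-definable} if it has the form $\{\vec c\mid N\models\chi(\vec c,\vec e)\}$ for a pp formula $\chi$ and a tuple $\vec e$ in $N$.

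\emph{Step 2. In a fixed context $\vec z$, there is no strictly decreasing sequence $(Z_\xi)_{\xi<\lambda}$ of pp-definable sets.}

Suppose that there is one, with $Z_\xi$ defined by $\chi_\xi(\vec z,\vec e_\xi)$. All $Z_\xi$ are nonempty. Put
\[
M_0:=N+\rep{\vec z.\top},\qquad M_{\xi+1}:=M_\xi[\chi_\xi(\vec z,\vec e_\xi)],
\]
and take colimits at limit ordinals. The morphisms $M_0\to N$ that are the identity on $N$ correspond to tuples $\vec c$ in $N$. Such a morphism extends to $M_{\xi+1}$ exactly when $\vec c\in Z_\xi$.

Choosing $\vec c\in Z_\xi\setminus Z_{\xi+1}$, we see that there is no morphism $M_{\xi+2}\to M_{\xi+1}$ under $M_0$. So the chain does not stabilize in $M_0/\A_\lambda$. Moreover, each $M_{\xi+1}$ retracts onto $N$. A Horn formula that is false at $\vec n$ in $N$ is therefore false at $\vec n$ in every $M_{\xi+1}$, and by (F2) in the colimit. Thus the colimit is nondegenerate in the restricted version. This contradicts (iii).

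\emph{Step 3. Let $\lambda=\aleph_1$, and let $Z$ be pp-definable in a context divided into blocks $(\vec z_k)_{k<\omega}$. Let $\vec b=(\vec b_k)_k$ be a tuple in $N$. Suppose that for each $m<\omega$ there is $\vec c^{\,m}\in Z$ with $\vec c^{\,m}_k=\vec b_k$ for all $k<m$. Then $\vec b\in Z$.}

Suppose that $\vec b\notin Z$. For each finite binary sequence $t$, take a new copy $\vec w_t$ of the block $\vec z_{|t|}$. Together these form a countable context. For $\beta\in2^\omega$, let $W_\beta$ be the pp-definable set in this context given by the condition $(\vec w_{\beta|k})_{k<\omega}\in Z$.

Given $\beta$, define an assignment $w^\beta$ as follows. If $t$ is an initial segment of $\beta$, assign $\vec b_{|t|}$ to $\vec w_t$. Otherwise assign $\vec c^{\,m}_{|t|}$, where $m$ is least with $t|m\ne\beta|m$.

Along the branch $\beta$, this assignment reads $\vec b$. Along a branch $\beta'\ne\beta$, it reads $\vec c^{\,m}$, where $m$ is least with $\beta'|m\ne\beta|m$. Hence $w^\beta\in W_{\beta'}$ if and only if $\beta'\ne\beta$. Choose distinct branches $\beta_\xi$ for $\xi<\omega_1$. Then the sets $\bigcap_{\eta\le\xi}W_{\beta_\eta}$ are pp-definable and strictly decreasing, which contradicts Step 2.

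\emph{Step 4. There is a morphism $u\colon X\to N$ with $u(\vec a)=\vec n$.}

Call a sorted partial map from $X$ to $N$ \emph{good} if every pp formula true at a tuple in its domain is true at the image of that tuple. By Step 1, $\vec a\mapsto\vec n$ is a well-defined good map.

The union $h$ of a nonempty chain of good maps is good. This is clear for $\lambda=\aleph_0$. For $\lambda=\aleph_1$, let $\chi$ be true at a tuple $\vec d$ in the domain of $h$. Divide $\vec d$ into blocks $(\vec d_k)_{k<\omega}$, possibly empty, each lying in the domain of one member of the chain. For each $m$, the first $m$ blocks lie in the domain of a single member. They satisfy the pp formula obtained from $\chi$ by existentially quantifying the other blocks, and hence so do their images. By Step 3, $\chi$ is true at $h(\vec d)$.

By Zorn's lemma, $\vec a\mapsto\vec n$ extends to a maximal good map $u$. Suppose that $c\in X_s$ is not in its domain. Consider the sets
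\[
\{e\in N_s\mid N\models\chi(e,u(\vec d))\},
\]
where $\vec d$ is a tuple in the domain of $u$ and $\chi$ is a pp formula true at $(c,\vec d)$. They are nonempty, since $u$ preserves $\exists z\,\chi(z,\vec d)$. They are closed under intersections of fewer than $\lambda$ members. If there were no least one, we could recursively choose a strictly decreasing $\lambda$-sequence of them, contrary to Step 2. Sending $c$ to an element of the least one gives a larger good map, which is impossible.

So $u$ is total. It preserves atomic formulas and is therefore a homomorphism. Finally, $vu(\vec a)=v(\vec n)=\vec a$.
\end{proof}

This completes the proof of Theorem \ref{thm:intro2}. Some restriction on $\lambda$ is needed for its last part.

\begin{proposition}\label{prop:inacc}
Let $\lambda$ be an uncountable strongly inaccessible cardinal that is not measurable. Then there is a $\lambda$-ary equational theory that satisfies condition (iii) of Theorem \ref{thm:strictchain} but not condition (i).
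\end{proposition}

\begin{proof}
Take one sort, an operation for each map $2^\kappa\to2$ with $\kappa<\lambda$, and all equations valid in $2=\{0,1\}$. Every model is a Boolean algebra in which the conjunction operations compute meets of fewer than $\lambda$ elements.

The free model on $\kappa<\lambda$ generators is $2^Y$ with $Y=2^\kappa$. A Horn formula $\vec x.\phi$ is equivalent to $t(\vec x)=1$, where $t$ is the characteristic function of $Z:=\intp{\vec x.\phi}{2}\subseteq Y$. Hence $\rep{\vec x.\phi}\cong2^Z$, and $|Z|<\lambda$ by inaccessibility. A homomorphism $2^Z\to2$ preserves the join of the atoms, so it is a projection. The homomorphisms $2^Z\to2^W$ therefore correspond to the maps $W\to Z$.

A $\lambda$-chain in $2^Z/\A_\lambda$ thus corresponds to an inverse system of maps $Z_\xi\to Z$. Their images decrease, so they are eventually constant. Two maps into $Z$ with the same image factor through each other. Hence the chain stabilizes.

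Let $X$ be the quotient of $2^\lambda$ that identifies functions differing at fewer than $\lambda$ places. If $X$ were strictly Mittag-Leffler, there would be morphisms $X\to2^Z\to X$. Here $Z\ne\varnothing$ because $X$ is nontrivial. So there would be a morphism $X\to2$, which yields a nonprincipal $\lambda$-complete ultrafilter on $\lambda$. This is impossible.
\end{proof}

\begin{remark}
Two questions are not settled here. First, we do not determine all $\lambda$ for which the criterion of Theorem \ref{thm:strict} reduces to the chain condition of Theorem \ref{thm:strictchain}. Second, we give no structural criterion for strict elimination along a single morphism $\rho$. For the identity of a variety, this asks when all subprevarieties are quasivarieties; see \cite{Cit26} for related results.
\end{remark}

\section{Computation of examples}\label{sec:examples}

We take $\lambda=\aleph_0$ except in the first example. Table \ref{tab} collects the finitary results.

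\begin{example}[Sorted sets]
Let $\A=\Set^S$. If $|S|<\lambda$, every tuple in a sorted set $X$ lies in a subset of size less than $\lambda$ that meets every inhabited sort. This subset is a retract of $X$, so strict elimination holds for all $\rho$. When $S$ is infinite, $\A$ does not satisfy ACC, so this case is not covered by that condition.

If $|S|\ge\lambda$, the sorted set with two elements in each sort is nondegenerate, and its shadow is not principal. So elimination fails already for $\id_\bS$.
\end{example}

\begin{example}[Commutative algebras]
Let $\A$ be the category of commutative algebras over an algebraically closed field $k$. By the Nullstellensatz, every nonzero finitely presented algebra $\Gamma$ satisfies $k\preceq\Gamma\preceq k$. Hence the finitely presentable objects satisfy ACC, and every $\rho$ admits elimination. However, $\A$ does not satisfy ACC, since transcendence degree shows that
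\[
k(t_1)\to k(t_1,t_2)\to k(t_1,t_2,t_3)\to\cdots
\]
does not stabilize. So Theorem \ref{thm:all} is strictly stronger than \cite[Theorem 5.4]{Kaw23b}.

Strict elimination fails. Indeed, $k(t)$ does not map to $k$, so it maps to no nonzero finitely presented algebra, and the zero algebra does not map to $k(t)$.
\end{example}

\begin{example}[Towers of Boolean algebras]\label{eg:tower}
Let $\A$ be the many-sorted variety of diagrams $X_0\leftarrow X_1\leftarrow\cdots$ of Boolean algebras. Let $T_m$ be the tower that is trivial below level $m$ and equals $2$ from level $m$ on. Then $T_0$ is initial, and $T_{m+1}$ is presented by the equation $0=1$ at level $m$. The chain $T_0\to T_1\to\cdots$ of finitely presentable objects does not stabilize. So elimination fails for $\bS\to\bS_P$.

A nondegenerate tower $X$ has a first nontrivial level $m$. Then $T_m\preceq X$, and an ultrafilter on $X_m$ gives $X\preceq T_m$. By Theorem \ref{thm:alg}, every relative algebraic theory admits elimination. Thus the conditions of Theorems \ref{thm:all} and \ref{thm:alg} are different.
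\end{example}

\begin{example}[Posets]
The category of posets satisfies ACC. Let $X:=\bZ\sqcup\{p_i\mid i\in\bZ/4\bZ\}$, with exactly the following strict inequalities:
\[
m<m\pm1\ \text{ and }\ m<p_{m\bmod4}\quad(m\text{ even}),\qquad p_{m\bmod4}<m\quad(m\text{ odd}).
\]
Let $h$ be a monotone endomorphism fixing the four points $p_i$. If $m\equiv i\pmod 4$, then $h(m)$ is comparable with $p_i$, so it lies in $\{p_i\}\cup(i+4\bZ)$. It is also comparable with $h(m+1)$, which lies in $\{p_{i+1}\}\cup(i+1+4\bZ)$. This rules out $h(m)=p_i$. So $h$ maps $\bZ$ to $\bZ$ and preserves residues modulo $4$, which forces $h(m+1)=h(m)+1$.

Thus $h$ has infinite image, and $X$ is not strictly Mittag-Leffler. By Theorem \ref{thm:strict}(ii), local retracts cannot be replaced by retracts even for algebraic theories relative to posets.
\end{example}

\begin{example}[Boolean algebras and modules]
Every finite subalgebra of a Boolean algebra is a retract of it. So strict elimination holds over Boolean algebras for every $\rho$.

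Over left $R$-modules, elimination always holds, because there is a morphism between any two modules. Strict elimination holds for every $\rho$ if and only if $R$ is left pure semisimple, that is, every left module is pure-projective. Indeed, pure-projective modules are strictly Mittag-Leffler, and strictly Mittag-Leffler modules are Mittag-Leffler \cite{RG71}. A ring whose left modules are all Mittag-Leffler is left pure semisimple \cite{AF89}.
\end{example}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccc}
\hline
 & & Elimination, & Elimination, & Strict elimination,\\
Base category & ACC & all $\rho$ & algebraic $\rho$ & all $\rho$\\
\hline
$\Set^S$, $S$ finite & yes & yes & yes & yes\\
Boolean algebras & yes & yes & yes & yes\\
$R$-modules & yes & yes & yes & iff pure semisimple\\
Posets & yes & yes & yes & no\\
Commutative $\mathbb C$-algebras & no & yes & yes & no\\
Towers of Boolean algebras & no & no & yes & no\\
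$\Set^S$, $S$ infinite & no & no & no & no\\
\hline
\end{tabular}
\medskip
\caption{Elimination over some locally finitely presentable categories}\label{tab}
\end{table}

\begin{thebibliography}{Kaw23b}

\bibitem[AR94]{AR94} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, 1994.

\bibitem[AR04]{AR04} J. Ad\'amek and J. Rosick\'y, On pure quotients and pure subobjects, \emph{Czechoslovak Math. J.} 54 (2004), 623--636.

\bibitem[ARV12]{ARV12} J. Ad\'amek, J. Rosick\'y and E. M. Vitale, Birkhoff's variety theorem in many sorts, \emph{Algebra Universalis} 68 (2012), 39--42.

\bibitem[AF89]{AF89} G. Azumaya and A. Facchini, Rings of pure global dimension zero and Mittag-Leffler modules, \emph{J. Pure Appl. Algebra} 62 (1989), 109--122.

\bibitem[BH76]{BH76} B. Banaschewski and H. Herrlich, Subcategories defined by implications, \emph{Houston J. Math.} 2 (1976), 149--171.

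\bibitem[Bir35]{Bir35} G. Birkhoff, On the structure of abstract algebras, \emph{Proc. Cambridge Philos. Soc.} 31 (1935), 433--454.

\bibitem[Blo76]{Blo76} S. L. Bloom, Varieties of ordered algebras, \emph{J. Comput. System Sci.} 13 (1976), 200--212.

\bibitem[Cit26]{Cit26} A. Citkin, On strong structural completeness of varieties and quasivarieties, arXiv:2607.01271.

\bibitem[Kaw23a]{Kaw23a} Y. Kawase, Birkhoff's variety theorem for relative algebraic theories, arXiv:2304.04382.

\bibitem[Kaw23b]{Kaw23b} Y. Kawase, Filtered colimit elimination from Birkhoff's variety theorem, arXiv:2309.05304.

\bibitem[Kaw24]{Kaw24} Y. Kawase, Relativized universal algebra via partial Horn logic, arXiv:2403.19661.

\bibitem[PV07]{PV07} E. Palmgren and S. J. Vickers, Partial Horn logic and cartesian categories, \emph{Ann. Pure Appl. Logic} 145 (2007), 314--353.

\bibitem[Pre09]{Pre09} M. Prest, \emph{Purity, Spectra and Localisation}, Cambridge University Press, 2009.

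\bibitem[Pre21]{Pre21} M. Prest, Strictly atomic modules in definable categories, arXiv:2109.13750.

\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} 13 (1971), 1--89.

\bibitem[W\c{e}g66]{Weg66} B. W\c{e}glorz, Equationally compact algebras (I), \emph{Fund. Math.} 59 (1966), 289--298.

\end{thebibliography}

\end{document}
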